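\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\e{\epsilon}
\def\vp{\varphi}
\def\Om{\Omega}
\def\T{\mathbb T}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cZ{\mathcal Z}
\def\cW{\mathcal W}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\tn{|\!|\!|}
\allowdisplaybreaks[1]

\begin{document}

\title[Shock driven by a non-circular piston]{Self-similar shock driven by a non-circular piston for the two dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence, local uniqueness and Lipschitz stability of the self-similar flow that an expanding, nearly circular piston drives into a gas at rest, for the two dimensional isentropic Euler equations. No symmetry or nondegeneracy is required of the piston, and its speed is not restricted. To our knowledge such a result was known only for potential flow. We split the equations into a deformation-curl system and a transport equation, and recast the Rankine-Hugoniot conditions as an algebraic equation for the front, an oblique boundary condition and data for the vorticity. All streamlines accumulate on the piston, and unless the piston is a centered circle the vorticity blows up there roughly like the inverse square root of the distance. The usual iteration then loses half a derivative. We recover it by a Rayleigh-type cancellation which needs no monotonicity of the vorticity.
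\end{abstract}
\maketitle

\section{Introduction and main results}

This paper deals with the flow produced by a body which expands from a point, at a constant rate, into a gas at rest. A shock runs ahead of the body and has to be found together with the gas behind it. This is the multidimensional piston problem \cite{taylor,cf}. We study it in the plane for the isentropic Euler system
\begin{equation}\label{euler}
\p_t\rho+\operatorname{div}(\rho{\bf u})=0,\qquad \p_t(\rho{\bf u})+\operatorname{div}(\rho{\bf u}\otimes{\bf u})+\nabla p=0,
\end{equation}
where $p=\rho^\gamma/\gamma$ and $\gamma\ge1$. The sound speed $c$ and the enthalpy $h$ are given by $c^2=\rho^{\gamma-1}$ and $h'(\rho)=c^2/\rho$. Initially $\rho=\rho_\infty>0$ and ${\bf u}=0$.

Let $(r,\vp)$ be the polar coordinates of $\xi=x/t$, with $\vp\in\T=\mathbb R/2\pi\mathbb Z$. The piston occupies the region $r\le b(\vp)$. The problem is invariant under dilations, so we look for a flow depending only on $\xi$. In terms of ${\bf v}={\bf u}-\xi=v_1{\bf e}_r+v_2{\bf e}_\vp$, the system becomes
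\begin{equation}\label{ss}
\operatorname{div}(\rho{\bf v})+2\rho=0,\qquad ({\bf v}\cdot\nabla){\bf v}+{\bf v}+\nabla h=0\qquad\text{for } b(\vp)<r<s(\vp),
\end{equation}
where $r=s(\vp)$ is the shock. On the piston the slip condition holds:
\begin{equation}\label{slip}
bv_1-b'v_2=0\qquad\text{on } r=b(\vp).
\end{equation}
Let ${\bf n}$ and $\boldsymbol\tau$ be the outer normal and the tangent of the shock. Its normal speed is $n=\xi\cdot{\bf n}=s^2/\sqrt{s^2+s'^2}$. The Rankine-Hugoniot conditions and the entropy condition on $r=s(\vp)$ are
\begin{equation}\label{rh}
\begin{gathered}
{\bf v}\cdot\boldsymbol\tau=-\xi\cdot\boldsymbol\tau,\qquad \rho\,{\bf v}\cdot{\bf n}=-\rho_\infty n,\\
p(\rho)+\rho({\bf v}\cdot{\bf n})^2=p(\rho_\infty)+\rho_\infty n^2,\qquad \rho>\rho_\infty .
\end{gathered}
\end{equation}
For $n>c(\rho_\infty)$ they determine one state $\rho=\rho_+(n)$, ${\bf v}\cdot{\bf n}=-n_+(n)$, and $0<n_+<\min\{n,c(\rho_+)\}$. By a solution of \eqref{ss}--\eqref{rh} we mean one that is continuous on $b\le r\le s$ and $C^1$ on $b<r\le s$. Together with the gas at rest it is a weak entropy solution of \eqref{euler} outside the piston.

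The radial solutions are classical \cite{taylor,cf}.

\begin{proposition}\label{background}
For every $s_0>c(\rho_\infty)$ there are $b_0\in(0,s_0)$ and a smooth solution $\rho=\bar\rho(r)$, ${\bf v}=\bar v(r){\bf e}_r$ of \eqref{ss}--\eqref{rh} with $b\equiv b_0$ and $s\equiv s_0$. It satisfies $-c(\bar\rho)<\bar v<0$ on $(b_0,s_0]$, $\bar v(b_0)=0$ and $\bar v'(b_0)=-2$.
\end{proposition}

Indeed, $\bar u=\bar v+r$ solves $(1-\bar v^2/c^2)\bar u'=-\bar u/r$ and $h(\bar\rho)'=-\bar v\bar u'$. As $r$ decreases from $s_0$, $\bar u$ and $\bar\rho$ increase, and $|\bar v|$ decreases until it vanishes at $b_0=\bar u(b_0)>0$. We call this the background solution and extend it slightly beyond $s_0$. For symmetric pistons with variable speed see \cite{cwz,ccww,zyz}. For a non-circular piston, S.~Chen \cite{chen03} solved the problem for the potential flow equation. For the related problem of flow past a cone see \cite{chen01,cl}, and see \cite{ferri,melnik} for the formal theory of the vortical layer on a cone. We know of no existence theorem for \eqref{ss}--\eqref{rh} with a general non-circular piston. Our goal is to prove one for all pistons near a circle.

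To state it we fix the domain. Put $L=s_0-b_0$, $\hat b=b-b_0$ and $\hat s=s-s_0$. Choose a smooth $\eta_0$ with $\eta_0=0$ on $[0,L/3]$ and $\eta_0=1$ on $[2L/3,L]$, and introduce $y\in[0,L]$ by
\begin{equation}\label{coor}
r=R(y,\vp):=b_0+y+(1-\eta_0(y))\hat b(\vp)+\eta_0(y)\hat s(\vp).
\end{equation}
The piston is $y=0$ and the shock is $y=L$. Barred quantities are regarded as functions of $y$ through $r=b_0+y$. We write $\|\cdot\|_\tau$ for the norm of $C^\tau(\T)$. For $\Psi=(\rho,v_1,v_2,s)$ we put
\[
\tn\Psi\tn_j=\sup_{y}\|(\rho,v_1,v_2)(y,\cdot)\|_j+\|s\|_{j+1},\qquad \bar\Psi=(\bar\rho,\bar v,0,s_0).
\]

\begin{theorem}\label{existence}
Fix any background solution. There are positive constants $\e_0,\e_*,C$ such that the following holds whenever $\e:=\|b-b_0\|_{20}\le\e_0$.
\begin{enumerate}[(i)]
\item The problem \eqref{ss}--\eqref{rh} has a solution $\Psi$ with $\tn\Psi-\bar\Psi\tn_{11}\le C\e$.
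\item It is the only solution with $\tn\Psi-\bar\Psi\tn_{11}\le\e_*$. The solutions for two such pistons satisfy $\tn\Psi_1-\Psi_2\tn_2\le C\|b_1-b_2\|_{20}$.
\item One has $|\nabla(\rho,{\bf v})|\le Cy^{-1/2-C\e}$. The streamline of ${\bf v}$ leaving the shock at a point $P$ tends to the piston, and along it $\zeta=\operatorname{curl}{\bf v}$ satisfies
\[
C^{-1}|\zeta(P)|\,y^{-1/2+C\e}\le|\zeta|\le C|\zeta(P)|\,y^{-1/2-C\e}.
\]
Unless $b$ is constant, $\zeta$ does not vanish identically on the shock, so the velocity is not Lipschitz up to the piston.
\end{enumerate}
\end{theorem}

\begin{remark}
No symmetry is imposed on $b$, and nothing is assumed about the zeros of the vorticity or of the slip velocity. The background shock may have any strength. By the equivalence principle of Hayes \cite{hayes}, the theorem also solves the isentropic hypersonic small-disturbance problem for a slender cone with cross section $r\le b(\vp)$.
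\end{remark}

\begin{remark}
The theorem is perturbative, planar and isentropic. The proof does not cover variable entropy, for which the layer on the piston is more singular, and it does not cover three dimensional pistons.
\end{remark}

Our starting point is the method of Weng \cite{weng} for spherical transonic shocks, which builds on Weng and Xin \cite{wx19,wx23}; see \cite{wz,wy,zz} for recent applications. That method separates a deformation-curl elliptic system from transport equations. It rearranges the jump conditions so that they give the front algebraically, an oblique condition for the elliptic part, and the vorticity on the front. The signs in the resulting nonlocal linear problem then exclude a kernel for every background. We show that all of this carries over to \eqref{ss}, where the flow between the shock and the piston is pseudo-subsonic.

The iteration of \cite{weng} does not carry over, because the flow has no exit. Every streamline approaches the piston for an infinite time, and the vorticity grows like $y^{-1/2}$. A variation $\dot M$ of the normal mass flux enters the vorticity equation through a term of size $\e y^{-3/2}\dot M$, whereas elliptic estimates control only $y^{-1}\dot M$. This is a loss of half a derivative, however small $\e$ is. A similar term appears in the hydrostatic Euler equations. There it is handled by the cancellation behind Rayleigh's stability criterion \cite{rayleigh}, provided the vorticity is strictly monotone \cite{brenier,grenier,mw}. Here the vorticity changes sign. The new point is Lemma \ref{structure}: up to a multiple of the tangential flux, the normal derivative of the vorticity is a regular function divided by a positive weight. The first part is integrated along streamlines. For the second part the cancellation works, whatever the sign of that function.

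Section \ref{reform} reformulates the equations and the jump conditions and introduces an approximate problem. Section \ref{proof} proves estimates that are uniform in the approximation and constructs the solution. The Appendix verifies two technical estimates.

\section{The reformulation of the piston problem}\label{reform}

\subsection{The deformation-curl decomposition}

In the coordinates \eqref{coor} define
\begin{gather*}
M=\rho(Rv_1-R_\vp v_2),\qquad N=\rho R_yv_2,\qquad J=\rho RR_y,\\
V=R_yv_1,\qquad q=R_\vp v_1+Rv_2,\qquad \Phi=h+\tfrac12|{\bf v}|^2,\qquad \Om=\zeta/\rho .
\end{gather*}
Thus $M$ and $N$ are the mass fluxes, and ${\bf v}\cdot d\xi=V\,dy+q\,d\vp$. The momentum equation reads $\nabla\Phi+\zeta{\bf v}^\perp+{\bf v}=0$. Hence \eqref{ss} is equivalent to
\begin{align}
\p_yM&=-\p_\vp N-2J,\label{e1}\\
\p_yq&=\p_\vp V+J\Om,\label{e2}\\
\p_\vp\Phi&=-M\Om-q,\label{e3}\\
\p_y\Phi&=N\Om-V.\label{e4}
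\end{align}
The first two equations form the deformation-curl system. They imply
\begin{equation}\label{comp}
\p_y(\Phi_\vp+M\Om+q)-\p_\vp(\Phi_y-N\Om+V)=M\Om_y+N\Om_\vp-J\Om ,
\end{equation}
so that every solution satisfies the transport equation
\begin{equation}\label{vort}
M\Om_y+N\Om_\vp=J\Om .
\end{equation}

We take $Z=(M,q,\Phi)$ as the unknown. The next lemma is a partial Legendre transform of the classical relation between the pressure and the mass flux.

\begin{lemma}\label{ham}
Near the background, $(\rho,v_1,v_2)$ is a smooth function of $Z$ and $(R,R_y,R_\vp)$. The function $\cH=RR_y\,p+MV$ satisfies
\begin{equation}\label{H}
V=\cH_M,\qquad N=-\cH_q,\qquad J=\cH_\Phi .
\end{equation}
At the background $\cH_{qM}=\cH_{q\Phi}=0$, and
\begin{gather*}
a_1:=-\cH_{qq}=\frac{\bar\rho}{r}>0,\qquad a_2:=\cH_{MM}=\frac{c^2}{r\bar\rho(c^2-\bar v^2)}>0,\\
a_3:=\cH_{M\Phi}=\frac{-\bar v}{c^2-\bar v^2}\ge0,\qquad a_4:=\cH_{\Phi\Phi}=\frac{r\bar\rho}{c^2-\bar v^2}>0 .
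\end{gather*}
\end{lemma}

\begin{proof}
At the background $dq=r\,dv_2$, $d\rho=\bar\rho c^{-2}(d\Phi-\bar v\,dv_1)$ and
\[
dM=r\bar\rho\big((1-\bar v^2/c^2)dv_1+\bar vc^{-2}d\Phi\big).
\]
Since $\bar v^2<c^2$, this gives the invertibility. At fixed $(R,R_y,R_\vp)$ we have $dp=\rho(d\Phi-{\bf v}\cdot d{\bf v})$ and $J{\bf v}\cdot d{\bf v}=M\,dV+N\,dq$. Hence $d\cH=V\,dM-N\,dq+J\,d\Phi$. The second derivatives follow from the differentials above.
\end{proof}

\subsection{The reformulation of the Rankine-Hugoniot conditions}

Let
\[
e(n)=h(\rho_\infty)+\tfrac12n^2-h(\rho_+)-\tfrac12n_+^2 .
\]
Differentiating $p(\rho_+)+\rho_\infty nn_+=p(\rho_\infty)+\rho_\infty n^2$ and using $\rho_+n_+=\rho_\infty n$, we find
\[
e'(n)=(n-n_+)^2/n>0 .
\]
By Lemma \ref{ham}, the conditions \eqref{rh} are equivalent near the background to
\begin{equation}\label{rh2}
M=-\rho_\infty s^2,\qquad q=-ss',\qquad \Phi=h(\rho_\infty)+\tfrac12s^2-e(n)\qquad\text{on } y=L .
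\end{equation}
As in \cite{weng}, the first relation determines the front algebraically, and the second becomes the oblique condition $\p_\vp M=2\rho_\infty q$. The third, inserted in \eqref{e3}, gives the vorticity:
\begin{equation}\label{vort0}
\Om=-\frac{\p_\vp\big(e(n)\big)}{\rho_\infty s^2}\qquad\text{on } y=L .
\end{equation}

\subsection{The problem on a fixed domain}

The slip condition is $M=0$ on $y=0$. We approximate it by a small suction on $y=\nu$. Let $\langle f\rangle$ be the mean of $f$ over $\T$, and let $\mathsf Pf=f-\langle f\rangle$.

\smallskip
\noindent{\bf Problem P$_\nu$} ($0\le\nu\le L/3$). Find $s$, and $Z$ on $[\nu,L]\times\T$, such that, with $\Om$ defined by \eqref{vort} and \eqref{vort0}, the following hold:
\begin{itemize}
\item the equations \eqref{e1}, \eqref{e2}, $\mathsf P$\eqref{e3} and $\langle\eqref{e4}\rangle$;
\item $M=\bar M(\nu)$ on $y=\nu$, where $\bar M=r\bar\rho\bar v$;
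\item the first two conditions in \eqref{rh2}, and the mean of the third.
\end{itemize}

\begin{lemma}[Equivalence]\label{equiv}
A solution of P$_\nu$ satisfies \eqref{e1}--\eqref{e4} and \eqref{rh2}. In particular P$_0$ is equivalent to \eqref{ss}--\eqref{rh} near the background.
\end{lemma}

\begin{proof}
Let $E_1=\Phi_\vp+M\Om+q$ and $E_2=\Phi_y-N\Om+V$. Then $E_1$ is independent of $\vp$, and $\p_yE_1=\p_\vp E_2$ by \eqref{comp}. Averaging shows that $E_1$ is constant. On the shock $\langle E_1\rangle=\langle\p_\vp e(n)-ss'\rangle=0$. So $E_1=0$, and $E_2=\langle E_2\rangle=0$. Finally, $E_1=0$ on $y=L$ is the $\vp$-derivative of the third condition in \eqref{rh2}.
\end{proof}

Let $R^0=b_0+y+\eta_0\hat s$ and $Z^{\hat s}=(\bar M,\bar v\,\p_\vp R^0,\bar\Phi)|_{r=R^0}$. This is the background written in the coordinates \eqref{coor} with $\hat b=0$, so it solves \eqref{e1}--\eqref{e4} in those coordinates, with $\Om=0$. Put
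\begin{gather*}
\tilde Z=(\tilde M,\tilde q,\tilde\Phi)=Z-Z^{\hat s},\qquad U=(\tilde Z,\hat s),\\
\|U\|_\sharp=\sup_y\big(\|\tilde Z\|_{10}+\|\tilde M/y\|_{10}\big)+\|\hat s\|_{11}.
\end{gather*}
We call $(U,\hat b)$ \emph{admissible} if $U$ is continuous, $\|U\|_\sharp\le\e_1$ and $\|\hat b\|_{20}\le\e_1$. For two such pairs we write $\delta f=f_1-f_2$. A quantity without an index belongs to the first pair.

\begin{theorem}\label{main}
There are positive constants $\nu_0,\e_1,\e_0,C$ such that the following holds for $0\le\nu\le\nu_0$.
\begin{enumerate}[(i)]
\item Any two admissible solutions of P$_\nu$ satisfy
\[
\sup_y\|\delta\tilde Z\|_2+\|\delta\hat s\|_3\le C\|\delta b\|_{20}.
\]
\item If $\|\hat b\|_{20}\le\e_0$, then P$_\nu$ has an admissible solution with
\[
\|U\|_\sharp+\sup_y\|\tilde Z\|_{11}+\|\hat s\|_{12}\le C\|\hat b\|_{20}.
\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

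Constants $C$ depend only on the background. They are independent of $\nu$, and of $\e_1$ once $\e_1$ is small. For a non-integer $\sigma>1$ we use the norms
\[
\|U\|_\infty=\sup|\tilde Z|+\sup|\hat s|,\qquad [U]_\sigma=\sup_yy^{2\sigma}\|\tilde Z\|_\sigma+\|\hat s\|_{\sigma+1}+\|U\|_\infty .
\]
The inequality $\|f\|_{\sigma-1}\le t\|f\|_\sigma+Ct^{1-\sigma}\|f\|_0$ with $t=\theta y^2/L^2$ gives, for $0<\theta\le1$,
\begin{equation}\label{interp}
\sup_yy^{2\sigma-2}\|\tilde Z\|_{\sigma-1}+\|\hat s\|_\sigma\le C\theta[U]_\sigma+C_\theta\|U\|_\infty .
\end{equation}
Differences of admissible pairs are estimated in two cases at once.
\begin{description}
\item[Case A] $k=4$, and the two pairs are arbitrary.
\item[Case B] $k=13$, $(U_2,\hat b_2)=0$, $\nu>0$ and $[U_1]_{31/2}<\inf ty$.
\end{description}

\smallskip
\noindent{\bf Step 1. The transport equation.} We write \eqref{vort} as
\begin{equation}\label{D}
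(\cD+\mu)\Om=0,\qquad \cD=y\p_y+\beta\p_\vp,\qquad \beta=\frac{yN}{M},\qquad \mu=-\frac{yJ}{M}.
\end{equation}
Since $\bar M'=-2\bar J$ and $\bar M(0)=0$, we have $\bar\mu=\frac12+O(y)$. For an admissible pair,
\[
\|\beta\|_{10}+\|\mu-\bar\mu\|_{10}\le C\e_1 .
\]
In the variable $\log(L/y)$, the equation $(\cD+\mu)f=g$ is a transport equation with the small velocity $-\beta$. The standard H\"older estimate for such equations (see \cite[Theorem 3.14]{bcd}) gives, for $0\le\tau\le10$ and $\alpha=\frac12+C\e_1$,
\begin{equation}\label{transport}
\|f(y)\|_\tau\le Cy^{-\alpha}\Big(\|f(L)\|_\tau+\int_y^Lz^{\alpha-1}\|g(z)\|_\tau\,dz\Big).
\end{equation}
For $\tau>10$ the same holds with $\|(\beta,\mu-\bar\mu)\|_\tau\|f\|_1$ added to $\|g\|_\tau$. We assume $\alpha\le\frac12+\iota$, where $\iota=\frac1{100}$. By \eqref{vort0} and, for solutions, \eqref{e1}--\eqref{e4},
\begin{equation}\label{pointwise}
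\|\Om\|_9\le C\e_1y^{-\alpha},\qquad \|\p_yZ\|_9\le Cy^{-\alpha}.
\end{equation}
In particular a solution is several times continuously differentiable in both variables for $y>0$.

\smallskip
\noindent{\bf Step 2. The linearized problem.} Evaluate $\rho_+$, $n_+$ and $e'$ at $n=s_0$, and put
\[
k_1=2s_0(\rho_+-\rho_\infty),\qquad k_2=s_0-n_+,\qquad k_3=k_2-e'=k_2n_+/s_0 .
\]
All three constants are positive. Let $\chi=\bar M/\bar M(L)$. The linearization of \eqref{vort}, \eqref{vort0} has the solution
\[
\Om_{\hat s}=e'\,\hat s'\,\chi^{-1/2}/\bar M(L).
\]
By Lemma \ref{ham}, the linearization of P$_\nu$ at $(U,\hat b)=0$ is the following problem, which we write as $\cL U=F$:
\begin{equation}\label{lin}
\begin{cases}
\p_y\tilde M+a_1\p_\vp\tilde q+2(a_3\tilde M+a_4\tilde\Phi)=F_1,\\
\p_y\tilde q-\p_\vp(a_2\tilde M+a_3\tilde\Phi)-\bar J\Om_{\hat s}=F_2,\\
\p_\vp\tilde\Phi+\mathsf P(\tilde q+\bar M\Om_{\hat s})=\mathsf PF_3,\\
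\p_y\langle\tilde\Phi\rangle+\langle a_2\tilde M+a_3\tilde\Phi\rangle=\langle F_4\rangle,\\
\tilde M=0\quad\text{on } y=\nu,\\
\tilde M-k_1\hat s=f_1,\quad \tilde q+k_2\hat s'=f_2,\quad \langle\tilde\Phi-k_3\hat s\rangle=\langle f_3\rangle\quad\text{on } y=L .
\end{cases}
\end{equation}
The data are taken continuous, with norm
\[
[F]'_\sigma=\sum_i\sup_yy^{2\sigma}\|F_i\|_{\sigma-1}+\sum_i\|f_i\|_\sigma .
\]

\begin{lemma}\label{linear}
\begin{enumerate}[(i)]
\item For $\nu\ge0$, the only continuous solution of $\cL U=0$ is $U=0$.
\item If $[U]_\sigma<\infty$, then $[U]_\sigma\le C([\cL U]'_\sigma+\|U\|_\infty)$.
\item For $\nu>0$, $\cL$ is invertible and $[\cL^{-1}F]_\sigma\le C_\nu[F]'_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\bar M\Om_{\hat s}=e'\chi^{1/2}\hat s'$ and $\p_y(\bar M\Om_{\hat s})=-\bar J\Om_{\hat s}$. The mean of $\tilde q$ vanishes, so $\tilde q=-\p_\vp(\tilde\Phi+e'\chi^{1/2}\hat s)$. Hence the Fourier coefficients of order $l\in\mathbb Z$ satisfy
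\begin{align*}
M_l'&=-a_1l^2(\Phi_l+e'\chi^{1/2}s_l)-2(a_3M_l+a_4\Phi_l),& M_l(L)&=k_1s_l,\\
\Phi_l'&=-a_2M_l-a_3\Phi_l,& \Phi_l(L)&=k_3s_l .
\end{align*}
If $s_l\ne0$, normalize it to $1$. Then $M_l$ and $\Phi_l$ are positive at $L$ and increase as $y$ decreases. So $M_l(\nu)\ge k_1>0$, which contradicts the boundary condition. Thus $\hat s=0$, and then $U=0$.

(ii) The third equation bounds $\|\p_\vp\tilde\Phi\|_{\sigma-1}$ by $C(\|\tilde q\|_{\sigma-1}+\|\hat s\|_\sigma+\|F_3\|_{\sigma-1})$. Insert this in the second equation and apply Lemma \ref{schauder} to $y^{2\sigma}(\tilde M,\tilde q)$. This gives
\[
\sup_yy^{2\sigma}\|\tilde Z\|_\sigma\le C\Big([F]'_\sigma+\sup_yy^{2\sigma-2}\|\tilde Z\|_{\sigma-1}+\|\hat s\|_\sigma\Big).
\]
The condition $\tilde q+k_2\hat s'=f_2$ bounds $\|\hat s\|_{\sigma+1}$ by the same quantity. Now use \eqref{interp}.

(iii) Suppose that $\|U_j\|_\infty=1$, $[U_j]_\sigma<\infty$ and $[\cL U_j]'_\sigma\to0$. By (ii) and the equations, $\tilde M_j$, $\tilde q_j$, $\langle\tilde\Phi_j\rangle$ and $\hat s_j$ converge uniformly along a subsequence. By the third equation so does $\tilde\Phi_j$. The limit contradicts (i). This proves the bound.

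Each Fourier mode of \eqref{lin} is a boundary value problem for linear ordinary differential equations, with as many conditions as free constants. By (i) it is solvable. General data are approximated by their Fej\'er means, and one passes to the limit using the bound for $\sigma$ and for a smaller exponent.
\end{proof}

\smallskip
\noindent{\bf Step 3. The nonlinear terms.} Problem P$_\nu$ takes the form $\cL U=\cN(U,\hat b)$, where $\cN$ contains no $y$-derivative of $U$.

\begin{lemma}\label{nonlinear}
In Cases A and B, for $\sigma=\frac32$ and for $\sigma=k+\frac52$,
\begin{gather}
[\delta\cN]'_\sigma\le C\e_1[\delta U]_\sigma+C\|\delta b\|_{20},\label{N}\\
\sup_yy^{2\sigma}\|\delta\Om\|_{\sigma-1}\le C([\delta U]_\sigma+\|\delta b\|_{20}).\label{Nom}
\end{gather}
\end{lemma}

\begin{proof}
Subtract the equations satisfied by $Z^{\hat s}$. Then $\cN$ is a sum of terms of three kinds.
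\begin{enumerate}[(a)]
\item Smooth functions of $(y,\tilde Z,\hat s,\hat s',\hat b,\hat b')$ that vanish to second order at $U=0$ when $\hat b=0$, and, in $F_1$ and $F_2$, their $\vp$-derivatives.
\item $\Om$ times a smooth function of the same arguments that vanishes at $(U,\hat b)=0$.
\item $\Om':=\Om-\Om_{\hat s}$ times a smooth function of $y$.
\end{enumerate}
The terms (a) obey \eqref{N} by the product and composition inequalities in $C^\sigma(\T)$, applied for each $y$. In Case A all norms of the two pairs that occur are at most $C\e_1$. In Case B one uses the tame form of these inequalities.

Next,
\[
(\cD+\mu)\delta\Om'=-\delta\beta\,\p_\vp\Om_2-\delta\mu\,\Om_2-\beta\,\p_\vp\Om_{\delta\hat s}-(\mu-\bar\mu)\Om_{\delta\hat s}.
\]
Let $\cO=[\delta U]_\sigma+\|\delta b\|_{20}$. By \eqref{interp} we have $\|\delta(\beta,\mu)\|_{\sigma-1}\le Cy^{1-2\sigma}\cO$. So the right side has $C^{\sigma-1}$ norm at most $C\e_1y^{1-2\sigma-\alpha}\cO$. Here we used \eqref{pointwise} in Case A and $\Om_2=0$ in Case B. The additional term in \eqref{transport} occurs only in Case B and has the same bound.

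On $y=L$, $\Om'$ is a smooth function of $(\hat s,\hat s',\hat s'')$ that vanishes to second order. Hence $\|\delta\Om'(L)\|_{\sigma-1}\le C\e_1\cO$. Now \eqref{transport} gives
\[
\|\delta\Om'\|_{\sigma-1}\le C\e_1y^{1-\alpha-2\sigma}\cO\le C\e_1y^{-2\sigma}\cO .
\]
This proves \eqref{Nom} and bounds the terms (c). The terms (b) are bounded by \eqref{Nom}, \eqref{pointwise} and \eqref{interp}.
\end{proof}

For two solutions, Lemmas \ref{linear} and \ref{nonlinear} yield
\begin{equation}\label{outer}
[\delta U]_{k+5/2}\le C(\|\delta U\|_\infty+\|\delta b\|_{20}).
\end{equation}
This estimate degenerates at the piston. The next two steps fill the gap.

\smallskip
\noindent{\bf Step 4. The structure of the vorticity near the piston.} We work in the layer
\[
\Pi=(\nu,2y_*)\times\T,\qquad \nu\le\nu_0:=y_*/2 .
\]
The small number $y_*$ depends only on the background, and $\e_1$ is chosen after it. Put $\vartheta=y_*^{1/6}+\e_1$. Constants $C$ are independent of $y_*$, while constants $C_*$ may depend on it. In $\Pi$ we have $\eta_0=0$ and $|\mu-\frac12|\le C\vartheta\le\iota$.

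\begin{lemma}\label{structure}
For an admissible solution there are functions $W>0$, $\Gamma$ and $Q$ on $\Pi$ such that
\begin{equation}\label{split}
\frac{\mu\Om+\beta\Om_\vp}{M}=-\frac{J\Gamma}{W}+\beta Q
\end{equation}
and
\begin{gather}
C^{-1}y^{8/5}\le W\le Cy^{7/5},\label{W1}\\
|y\p_y\log W-\tfrac32|+|\cD\log W-\tfrac32|+y|\p_\vp\log W|\le C\vartheta,\label{W2}\\
|\Gamma|+|\Gamma_y|+|\Gamma_\vp|\le C\e_1y^{-1/10},\qquad |Q|+|Q_\vp|+y|Q_y|\le C\e_1y^{-8/5}.\label{GQ}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Lambda=e^\ell$, where $\cD\ell=-\mu$ and $\Lambda=(2y_*)^{-1/2}$ on $y=2y_*$. Then
\[
y^{-1/2+\iota}\le\Lambda\le y^{-1/2-\iota},\qquad \|\ell_\vp\|_2\le C\e_1y^{-\iota}.
\]
The second bound comes from $(\cD+\beta_\vp)\ell_\vp=-\mu_\vp$. We claim that
\begin{equation}\label{kappa}
\kappa:=y\ell_y=-\tfrac12+O(\vartheta).
\end{equation}
Let $g=1-yM_y/M$. Applying $y\p_y$ to the equation for $\ell$ gives
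\[
\cD\kappa=g\kappa+\frac{y^2}{M}(J_y-N_y\ell_\vp),\qquad \kappa=-\mu\quad\text{on } y=2y_* .
\]
By \eqref{pointwise} the source is $O(y^{3/10})$. By \eqref{e1} and \eqref{pointwise}, $\p_y(M-yM_y)=-yM_{yy}=O(y^{2/5})$. On $y=\nu$ we have $M-yM_y=O(\nu^2+\e_1\nu)$. Hence $|g|\le C(y^{2/5}+\e_1\nu/y)$. So the integrals of $|g|$ and of the source against $dy/y$ over the layer are $O(\vartheta)$. Integration along the streamlines proves \eqref{kappa}.

The function $G=\Om/\Lambda$ satisfies $\cD G=0$ and $\|G\|_2\le C\e_1y^{-4\iota}$. Differentiate $N=-\cH_q$ in $y$ and use \eqref{e1}, \eqref{e2} and \eqref{e4}. For each fixed $\vp$ we obtain the linear system
\[
G_y=p_1N,\qquad N_y=p_2\Lambda G+p_3 ,
\]
where $p_1=-G_\vp/M$ and
\[
\|p_1\|_1\le C\e_1y^{-1-4\iota},\qquad \|p_2\|_1\le C,\qquad \|p_3\|_1\le C\e_1 .
\]
The last bound holds because $N$ vanishes at the background. Let $(A,B)$ solve the adjoint system
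\[
A_y=-p_2\Lambda B,\qquad B_y=-p_1A,\qquad (A,B)=(1,0)\quad\text{on } y=2y_* .
\]
We have $\|\Lambda\|_1\le Cy^{-1/2-2\iota}$, and $y^{-1/2-6\iota}$ is integrable. Successive approximation in $C^1(\T)$ therefore gives
\[
\|A-1\|_1+y|A_y|\le C\e_1,\qquad \|B\|_1+y|B_y|\le C\e_1y^{-4\iota}.
\]
Define
\[
\Gamma=AG+BN,\qquad W=\frac{M^2A}{y\Lambda},\qquad Q=\frac1M\Big(\Om_\vp+\frac{J\Lambda B}{A}\Big).
\]
Substituting $\Om=\Lambda(\Gamma-BN)/A$ in $\mu\Om/M=-yJ\Om/M^2$ gives \eqref{split}.

The adjoint system was chosen so that $\Gamma_y=Bp_3$, and the bounds for $\Gamma$ follow. The bounds for $Q$ follow from those above, \eqref{kappa}, \eqref{pointwise} and $y\p_y\Om_\vp=-\p_\vp(\beta\Om_\vp+\mu\Om)$. Finally, \eqref{W1} and \eqref{W2} follow from $yM_y/M=1+O(\vartheta)$, $M_\vp/M=O(\e_1)$, $\cD\ell=-\mu$ and \eqref{kappa}.
\end{proof}

\smallskip
\noindent{\bf Step 5. The estimate in the layer.}

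\begin{proposition}\label{layer}
Consider two admissible solutions in Case A or B, and let $\cO=[\delta U]_{k+5/2}+\|\delta b\|_{20}$. Then
\[
\sup_{\nu<y<2y_*}\big(\|\delta Z\|_{H^{k-1}(\T)}+\|\delta M/y\|_{H^{k-2}(\T)}\big)\le C_*\cO .
\]
\end{proposition}

\begin{proof}
Write $\p=\p_\vp$, $\dot f=\p^k\delta f$ and $\psi=\p^{k-1}\delta M$. Thus $\psi_\vp=\dot M$, and both vanish on $y=\nu$. Let $\|\cdot\|$ be the norm of $L^2(\Pi)$. Let $\eta(y)$ be a cutoff with $\eta=1$ for $y\le y_*$ and $\eta(2y_*)=0$. For $y\ge y_*$, the $\vp$-derivatives of $\delta Z$ and $\delta\Om$ of order at most $k+1$ are bounded by $C_*\cO$, by \eqref{Nom}. This disposes of all terms containing $\eta'$ or $1-\eta$.

Put
\begin{gather*}
\cZ'=\sum_{j<k}|\p^j\delta Z|+|\dot\Phi|+\|\delta b\|_{20},\qquad \cW=\sum_{j<k}|\p^j\delta\Om|,\\
\cZ=\cZ'+|\dot M|+|\dot q|+\frac1y\sum_{j<k}|\p^j\delta M|,\qquad \cA=\|y^{-1/5}\cZ\|,\\
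\omega=W/y^2,\qquad \cE=\|\eta\,\omega^{1/2}(\dot M,\dot q)\|,\qquad \cG=\dot\Om-Q\psi .
\end{gather*}
By \eqref{W1} and \eqref{GQ},
\begin{equation}\label{weights}
C^{-1}y^{-1/5}\le\omega^{1/2}\le Cy^{-1/3},\qquad |\dot\Om-\cG|\le C\e_1y^{-3/5}\cZ .
\end{equation}
The case $\nu=0$ occurs only in Case A. There \eqref{pointwise} shows that all integrals below converge and that the boundary terms at $y=0$ vanish. We use the product rules of Lemma \ref{product} throughout.

\smallskip
\emph{(a) Lower derivatives of the vorticity.} Let $w>0$ be a weight. Integrating by parts, and dropping a nonnegative term on $y=\nu$, we obtain
\begin{multline}\label{energy}
-\int_\Pi\eta^2wf(\cD+\mu)f\\
\ge\int_\Pi\big(\tfrac12\cD\log w-C\vartheta\big)\eta^2wf^2+\int_\Pi y\eta\eta'wf^2 .
\end{multline}
For $j<k$, \eqref{D} gives
\[
|(\cD+\mu)\p^j\delta\Om|\le C\e_1(\cW+y^{-3/5}\cZ).
\]
Take $w=y^{4/5}$ in \eqref{energy} and sum over $j$. The result is
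\begin{equation}\label{a}
\|y^{2/5}\cW\|\le C\e_1\cA+C_*\cO .
\end{equation}

\smallskip
\emph{(b) Lower derivatives of $Z$.} For $j<k$, the equations \eqref{e1}, \eqref{e2} and \eqref{e4} give $|\p_y\p^j\delta Z|\le C(\cW+y^{-3/5}\cZ)$. Integrate from $2y_*$, and use \eqref{a} and $y^{-2/5}\in L^2(0,1)$:
\begin{equation}\label{b1}
\sup_{y<2y_*}\|\delta Z\|_{H^{k-1}(\T)}\le C\cA+C_*\cO .
\end{equation}
Applying $\p^{k-1}$ to \eqref{e3} gives
\[
|\dot\Phi|\le C\Big(\sum_{j<k}|\p^j\delta Z|+y\cW+y^{2/5}\cZ\Big).
\]
The layer is thin, so \eqref{a} and \eqref{b1} imply
\begin{equation}\label{b2}
\|y^{-1/3}\cZ'\|\le C\vartheta\cA+C_*\cO .
\end{equation}
By \eqref{e1}, $|\p_y\p^j\delta M|\le C(\cZ'+|\dot M|+|\dot q|)$ for $j<k$. Hardy's inequality $\|y^{-6/5}f\|\le C\|y^{-1/5}f_y\|$ holds when $f=0$ on $y=\nu$. Together with \eqref{weights} and \eqref{b2} it gives $\cA\le C\cE+C\vartheta\cA+C_*\cO$. Hence
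\begin{equation}\label{b3}
\cA\le C\cE+C_*\cO .
\end{equation}

\smallskip
\emph{(c) The elliptic estimate.} Let $a=a_1(0)$ and $a'=a_2(0)$. By \eqref{e1} and Lemma \ref{ham},
\[
\psi_y=-a\dot q+E_1,\qquad \dot V=a'\dot M+E_2,\qquad |E_i|\le C\vartheta(|\dot M|+|\dot q|)+C\cZ' .
\]
By \eqref{b2} and \eqref{b3}, $\|\eta\omega^{1/2}E_i\|\le C\vartheta\cE+C_*\cO$.

By \eqref{W2}, $\p_y(\omega/y)=-(\frac32+O(\vartheta))\omega/y^2$. Multiply this by $(\eta\psi)^2$ and integrate. We get the Hardy inequality
\begin{equation}\label{hardy}
\|\eta\omega^{1/2}\psi/y\|\le\tfrac43a\|\eta\omega^{1/2}\dot q\|+C\vartheta\cE+C_*\cO .
\end{equation}
Applying $\p^k$ to \eqref{e2} gives
\begin{equation}\label{curl}
\p_y\dot q=\p\dot V+J\dot\Om+\Om\dot J+S_k[J],
\end{equation}
where $S_k[J]$ is the remainder in Lemma \ref{product}. The last two terms are bounded by $C\e_1(\cW+y^{-3/5}\cZ)$. Multiply \eqref{curl} by $\eta^2\omega\psi$ and integrate by parts:
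\begin{align*}
\int_\Pi\eta^2\omega(-\psi_y\dot q+\dot M\dot V)={}&\int_\Pi\psi\big((\eta^2\omega)_y\dot q-\eta^2\omega_\vp\dot V\big)\\
&+\int_\Pi\eta^2\omega\psi\big(J\dot\Om+\Om\dot J+S_k[J]\big).
\end{align*}
Up to errors of size $C\vartheta\cE^2+C_*\cO(\cE+\cO)$, the left side equals
\[
a\|\eta\omega^{1/2}\dot q\|^2+a'\|\eta\omega^{1/2}\dot M\|^2 .
\]
We have $y\omega_y/\omega=-\frac12+O(\vartheta)$ and $y\omega_\vp/\omega=O(\vartheta)$. So by \eqref{hardy} the first integral on the right is at most $\frac23a\|\eta\omega^{1/2}\dot q\|^2$, up to the same errors. By \eqref{hardy}, \eqref{weights} and \eqref{a}, the second integral is at most
\[
(C\cE+C_*\cO)\big(\|\eta W^{1/2}\cG\|+\e_1\cA+C_*\cO\big).
\]
Since $\frac23<1$, we conclude with \eqref{b3} that
\begin{equation}\label{c}
\cA\le C\|\eta W^{1/2}\cG\|+C_*\cO .
\end{equation}

\smallskip
\emph{(d) The top derivative of the vorticity.} We have $\dot\beta=-\beta\dot M/M+O(\cZ)$ and $\dot\mu=-\mu\dot M/M+O(\cZ)$. Applying $\p^k$ to \eqref{D} therefore gives
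\[
(\cD+\mu)\dot\Om=\frac{\mu\Om+\beta\Om_\vp}{M}\dot M+O\big(\e_1(|\dot\Om|+\cW+y^{-3/5}\cZ)\big).
\]
Insert \eqref{split} and write $\beta\dot M=\cD\psi-y\psi_y$. Since $|\psi|/y+|\psi_y|\le C\cZ$, the bounds \eqref{GQ} yield
\[
(\cD+\mu)\cG=-\frac{J\Gamma}{W}\dot M+O\big(\e_1(|\cG|+\cW+y^{-3/5}\cZ)\big).
\]
Now use \eqref{energy} with $w=W$, together with \eqref{W1}, \eqref{W2} and \eqref{a}:
\begin{equation}\label{d}
\tfrac12\|\eta W^{1/2}\cG\|^2\le\int_\Pi\eta^2\,\Gamma J\dot M\cG+C\e_1\cA^2+C_*\cO^2 .
\end{equation}

\smallskip
\emph{(e) The cancellation.} We show that
\begin{equation}\label{ray}
J\dot M\cG=\p_y(\dot M\dot q)+\p T_1+T_2,\qquad |T_1|+|T_2|\le C\cZ(\cZ+y\cW+y|\cG|).
\end{equation}
Call a function negligible if it has the form $\p T_1+T_2$ with this bound.

By \eqref{e1} and \eqref{H}, $\p_y\dot M=\p\dot{\cH}_q-2\dot J$. Combining this with \eqref{curl} gives
\[
J\dot M\dot\Om=\p_y(\dot M\dot q)-\dot q\,\p\dot{\cH}_q-\dot M\,\p\dot{\cH}_M-\Om\dot M\dot J+2\dot q\dot J-\dot MS_k[J].
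\]
The term $2\dot q\dot J$ is negligible. So is $\dot MS_k[J]=\p(\psi S_k[J])-\psi\,\p S_k[J]$, because $|\psi|\le y\cZ$.

Applying $\p^k$ to \eqref{e3} gives
\[
\Om\dot M=-\p\dot\Phi+O(\cZ+y\cW+y|\cG|).
\]
As $J=\cH_\Phi$, the term $-\Om\dot M\dot J$ equals $-\dot\Phi\,\p\dot{\cH}_\Phi$ up to a negligible function. What remains besides $\p_y(\dot M\dot q)$ is
\[
-\dot Z\cdot\p^{k+1}\delta(\nabla_Z\cH)=-\dot Z\cdot\cH''\p\dot Z+O(\cZ^2)=-\tfrac12\p(\dot Z\cdot\cH''\dot Z)+O(\cZ^2).
\]
Here we used the symmetry of the Hessian $\cH''$ in $Z$. This expression is negligible too. Finally,
\[
J\dot MQ\psi=\tfrac12\p(JQ\psi^2)-\tfrac12(JQ)_\vp\psi^2
\]
is negligible by \eqref{GQ}. This proves \eqref{ray}.

Multiply \eqref{ray} by $\eta^2\Gamma$ and integrate by parts. There is no boundary term, since $\dot M=0$ on $y=\nu$. By \eqref{GQ}, \eqref{W1} and \eqref{a},
\begin{align*}
\Big|\int_\Pi\eta^2\Gamma J\dot M\cG\Big|&\le C\e_1\int_\Pi\eta^2y^{-1/10}\cZ(\cZ+y\cW+y|\cG|)+C_*\cO^2\\
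&\le C\e_1\big(\cA^2+\|\eta W^{1/2}\cG\|^2\big)+C_*\cO^2 .
\end{align*}
With \eqref{d} this gives $\|\eta W^{1/2}\cG\|\le C\sqrt{\e_1}\,\cA+C_*\cO$. Then \eqref{c} gives $\cA\le C_*\cO$. The bound for $\delta Z$ follows from \eqref{b1}. The bound for $\delta M/y$ follows by integrating \eqref{e1} from $y=\nu$.
\end{proof}

\smallskip
\noindent{\bf Step 6. The uniform estimates.} From now on $y_*$ is fixed. We claim that, for small $\e_1$, any two admissible solutions satisfy
\begin{equation}\label{low}
\|\delta U\|_\infty\le C\|\delta b\|_{20}.
\end{equation}
If not, there is a sequence of pairs of solutions with $\e_1\to0$, $\nu\to\nu_\infty\in[0,\nu_0]$ and $\|\delta b\|_{20}/\|\delta U\|_\infty\to0$. Divide all differences by $\|\delta U\|_\infty$.

By \eqref{outer} and Proposition \ref{layer} in Case A, the quantities $[\delta U]_{13/2}$, $\sup_y\|\delta Z\|_2$ and $\sup_y\|\delta M/y\|_1$ remain bounded. Then \eqref{transport} gives $|\delta\Om|\le Cy^{-3/5}$, and hence $|\p_y\delta Z|\le Cy^{-3/5}$. The sequence is therefore equicontinuous up to $y=\nu$. A subsequence converges to a continuous $U$ on $[\nu_\infty,L]\times\T$ with $\|U\|_\infty=1$. By \eqref{N}, $\cL U=0$. This contradicts Lemma \ref{linear}(i).

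Combining \eqref{low}, \eqref{outer} and Proposition \ref{layer} in Case A proves Theorem \ref{main}(i). Case B gives the following. If $\nu>0$, every admissible solution with $[U]_{31/2}<\infty$ satisfies
\begin{equation}\label{apriori}
\|U\|_\sharp+\sup_y\|\tilde Z\|_{H^{12}(\T)}+[U]_{31/2}\le C_1\|\hat b\|_{20},
\end{equation}
with $C_1$ independent of $\nu$.

\smallskip
\noindent{\bf Step 7. Existence.} Let $\nu>0$, $\sigma=\frac{31}2$ and $\|\hat b\|_{20}\le\e_0$, where $\e_0\le\e_1$ and $C_1\e_0<\e_1$. We use a variant of Schaefer's device. For $U$ with $[U]_\sigma<\infty$ define
\[
\lambda=\min\{1,\e_1^2/\|U\|_\sharp^2\},\qquad \mathcal TU=\lambda^{-1}\cL^{-1}\cN(\lambda U,\lambda\hat b).
\]
Then $(\lambda U,\lambda\hat b)$ is admissible, and $\lambda\|U\|_\sharp^2\le\e_1^2$.

When $(U_2,\hat b_2)=0$, the number $\e_1$ in \eqref{N} may be replaced by the actual size of the first pair. So \eqref{N} with exponent $\frac32$ and Lemma \ref{linear}(iii) give
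\[
\|\mathcal TU\|_\infty\le C_\nu\big(\lambda(\|U\|_\sharp+\|\hat b\|_{20})\|U\|_\sharp+\|\hat b\|_{20}\big)\le C_\nu' .
\]
Next, \eqref{N} with exponent $\sigma$ and Lemma \ref{linear}(ii) give
\[
[\mathcal TU]_\sigma\le C\e_1[U]_\sigma+C_\nu''\le\tfrac12[U]_\sigma+C_\nu'' .
\]
It matters here that $C$ is independent of $\nu$. So $\mathcal T$ preserves the ball $[U]_\sigma\le2C_\nu''$.

On this ball $\lambda$ is bounded below. By \eqref{lin}, the components $\tilde M$, $\tilde q$ and $\langle\tilde\Phi\rangle$ of $\mathcal TU$ are Lipschitz in $y$ with a fixed constant $K_1$. Suppose that the component $\tilde M$ of $U$ is $K_1$-Lipschitz in $y$. Then $F_3=\bar M\Om_{\hat s}-M\Om$, evaluated at $(\lambda U,\lambda\hat b)$, is Lipschitz in $y$ by \eqref{vort}. Hence the component $\tilde\Phi$ of $\mathcal TU$ is Lipschitz in $y$ with a fixed constant $K_2$.

Let $\mathcal K$ consist of the elements of the ball for which $\tilde M,\tilde q$ are $K_1$-Lipschitz and $\tilde\Phi$ is $K_2$-Lipschitz in $y$. This set is convex, compact in the uniform norm, and invariant under $\mathcal T$. On $\mathcal K$, uniform convergence implies convergence in $\|\cdot\|_\sharp$ and in $[\cdot]_{3/2}$. So $\mathcal T$ is continuous, by \eqref{N} in Case A. Schauder's theorem provides a fixed point $U$.

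Then $\lambda U$ is an admissible solution of P$_\nu$ for the piston $b_0+\lambda\hat b$. By \eqref{apriori}, $\|U\|_\sharp\le C_1\e_0<\e_1$. Hence $\lambda=1$, and $U$ solves P$_\nu$ for the given piston.

The bounds \eqref{apriori} and \eqref{pointwise} are uniform in $\nu$. As $\nu\to0$, a subsequence converges uniformly, together with its $\vp$-derivatives of order at most $9$, to a solution of P$_0$. The limit obeys the bounds in (ii). This completes the proof of Theorem \ref{main}. \qed

\begin{proof}[Proof of Theorem \ref{existence}]
Part (i) follows from Theorem \ref{main}(ii) and Lemmas \ref{ham} and \ref{equiv}.

Let $\Psi$ be any solution with $\tn\Psi-\bar\Psi\tn_{11}\le\e_*$. Integrating \eqref{e1} from $y=0$ gives $\|\tilde M/y\|_{10}\le C(\e_*+\e)$. So $\Psi$ is admissible if $\e_*$ and $\e_0$ are small, and (ii) follows from Theorem \ref{main}(i).

For (iii), apply \eqref{pointwise} with $C\e$ in place of $\e_1$. This gives the gradient bound. Since $M<0$ for $y>0$, every streamline is a graph over $y\in(0,L]$. Integrating \eqref{D} along it, with $|\mu-\frac12|\le C(\e+y)$, gives the bounds for $\zeta$.

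Suppose finally that $\zeta=0$ on the shock. By \eqref{vort0} and $e'>0$, $n$ is constant. At the maximum and at the minimum of $s$ we have $s=n$, so $s$ is constant. Moreover $\Om\equiv0$, so ${\bf v}=-\nabla\Phi$ and $h=\Phi-\frac12|\nabla\Phi|^2$. The continuity equation is then an elliptic equation for $\Phi$ which is invariant under rotations.

Hence $\xi^\perp\cdot\nabla\Phi$ solves a linear elliptic equation with smooth coefficients in the interior, and its Cauchy data vanish on the circle $r=s$. It vanishes identically by unique continuation \cite{aronszajn}. So $v_2=0$, and on every ray $(\rho,v_1)$ is the radial solution with shock speed $s$. By \eqref{slip}, $b(\vp)$ is the unique zero of its pseudo-velocity. Thus $b$ is constant.
\end{proof}

\section{Appendix}

\subsection{The tangential Schauder estimate}

Estimates of this type are known; see \cite{dk}. We prove the version used in Step 2.

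\begin{lemma}\label{schauder}
Let $\sigma>1$ be a non-integer and $0\le\nu\le L/3$. Suppose that $m$ and $w$ are continuous on $[\nu,L]\times\T$ and satisfy
\[
m_y+a_1w_\vp=G_1,\qquad w_y-a_2m_\vp=G_2,\qquad m(\nu,\cdot)=0,\qquad m(L,\cdot)=f .
\]
Then, with $C$ independent of $\nu$,
\[
\sup_y\|(m,w)\|_\sigma\le C\Big(\sup_y\|(G_1,G_2,m,w)\|_{\sigma-1}+\|f\|_\sigma\Big).
\]
\end{lemma}

\begin{proof}
Introduce $z$ by $dz=\sqrt{a_1a_2}\,dy$, and let $u=\sqrt{a_1/a_2}\,w+im$. Then $u_z+iu_\vp=G$, where $G$ is a combination of $G_1$, $G_2$ and $w$ with smooth coefficients depending on $y$.

Let $\Delta_j$ be the Littlewood-Paley blocks in $\vp$. Finitely many blocks are bounded by $\sup|u|$, so let $j$ be large. Subtract from $\Delta_ju$ the function $i\Delta_jf$, multiplied by a cutoff to the strip of width $2^{-j}$ at the upper boundary. This adds a term of size $C2^j\|\Delta_jf\|_0$ to the source and makes the imaginary part vanish on both boundaries. Extend the result to $\mathbb R\times\T$ by repeated reflection, with even real part and odd imaginary part.

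We obtain a bounded solution of the inhomogeneous Cauchy-Riemann equation with frequencies $|l|\sim2^j$. It is the convolution of the source with the kernel whose Fourier coefficients are $\pm e^{-|l||z|}{\bf 1}_{\{lz<0\}}$. Localized to $|l|\sim2^j$, this kernel has $L^1(\T)$ norm at most $Ce^{-2^j|z|/C}$. Therefore
\[
\sup|\Delta_ju|\le C\big(2^{-j}\sup|\Delta_jG|+\sup|\Delta_jf|\big).
\]
Multiply by $2^{j\sigma}$ and take the supremum over $j$.
\end{proof}

\subsection{The product rules used in Step 5}

In $\Pi$, the functions $\beta$, $\mu$, $J$, $N$ and $V$ depend smoothly on $y$ and on
\[
X=(Z,M/y,\hat b,\hat b').
\]
The last three do not involve $M/y$.

\begin{lemma}\label{product}
Let $f=f(y,X)$ be smooth and let $1\le j\le k+1$. In Cases A and B,
\begin{gather*}
\p^j\delta f=\nabla_Xf(y,X_1)\cdot\p^j\delta X+O\Big(\sum_{i<j}|\p^i\delta X|\Big),\\
\p^j\delta(f\Om)=f\,\p^j\delta\Om+\Om\,\p^j\delta f+S_j[f],\\
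|S_j[f]|\le C\e_1\sum_{i<j}\big(|\p^i\delta\Om|+y^{-3/5}|\p^i\delta f|\big).
\end{gather*}
Only those components of $X$ on which $f$ depends occur in the first formula. The derivative $\p S_k[f]$ obeys the bound for $S_{k+1}[f]$. For $j\le k$ the last two formulas also hold with $\Om_\vp$ in place of $\Om$.
\end{lemma}

\begin{proof}
By admissibility and \eqref{pointwise}, both solutions satisfy
\[
|\p^iX|\le C\e_1\quad(1\le i\le10),\qquad |\p^i\Om|\le C\e_1y^{-3/5}\quad(0\le i\le9).
\]
In Case A these bounds cover every derivative that occurs. Expand by the chain and Leibniz rules and take the difference of each monomial. In the leading terms, use the first solution as the coefficient.

In Case B the second solution is radial and irrotational. So $\Om=\delta\Om$, and $\p^iX=\p^i\delta X$ for $i\ge1$. A monomial carries at most $14$ derivatives, so at most one of its factors has more than $7$. We keep a factor of highest order as the difference and bound the others as above.

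The statement about $\p S_k$ follows from
\[
\p S_k[f]=S_{k+1}[f]-f_\vp\,\p^k\delta\Om-\Om_\vp\,\p^k\delta f .\qedhere
\]
\end{proof}

The product $M\Om$ in \eqref{e3} is treated by writing it as $y\,(M/y)\,\Om$. This produces the extra factor $y$ used in parts (b) and (e) of Step 5.

\end{document}
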